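\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Anisotropic Poisson Zero Polytopes]{Expected $f$-vector of the Anisotropic Poisson Zero Polytope and Extremal Direction Measures}
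\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the expected $f$-vector of the zero polytope of a stationary, not necessarily isotropic, Poisson hyperplane tessellation in $\R^d$ through the support function of the associated zonoid. Every expected face number is shown to be at least that of the cube, with equality only for parallel tessellations. The isotropic tessellation is known to maximize the expected number of vertices. We prove that in high dimensions it does not maximize the expected number of $\ell$-faces, even locally, if $(\frac\pi4+\eps)d\le\ell<d$. On the other hand, it is asymptotically optimal for fixed $\ell$, and always optimal up to the factor $\min\{\pi^\ell,14^{d-\ell}\}$.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Poisson zero polytope}
A stationary Poisson hyperplane process cuts $\R^d$ into convex cells. Whatever the directions of the hyperplanes, the typical cell has on average the face numbers of a cube~\cite[Section~10.3]{SW}. For the cell containing the origin, the directions matter. Kabluchko~\cite{K1} computed its expected $f$-vector under the assumption of isotropy. The purpose of this paper is to remove that assumption and to study how small and how large the expected face numbers can be.

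Let $d\ge2$. By a \emph{direction measure} we mean a finite even Borel measure $\varphi$ on the unit sphere $\bS^{d-1}$ which is not concentrated on a great subsphere. Let $\eta$ be a Poisson process on $\bS^{d-1}\times(0,\infty)$ with intensity $\varphi(\dd u)\,\dd\tau$. The hyperplanes $\{\ip ux=\tau\}$, $(u,\tau)\in\eta$, form the general nondegenerate stationary Poisson hyperplane process. Its \emph{zero polytope} is
\[
\cZ_\varphi:=\{x\in\R^d\colon \ip ux\le\tau\text{ for all }(u,\tau)\in\eta\}.
\]
We have $\mathbb P[x\in\cZ_\varphi]=\eee^{-h(x)}$, where
\[
h(x):=\frac12\int_{\bS^{d-1}}|\ip ux|\,\varphi(\dd u)
\]
is the support function of the \emph{associated zonoid} $\Pi$. Multiplying $\varphi$ by a constant only rescales $\cZ_\varphi$. We write $\varphi_0$ for the rotation invariant measure with $h(x)=\|x\|$, and $\cZ_d:=\cZ_{\varphi_0}$. The set of $\ell$-dimensional faces of a polytope $P$ is $\cF_\ell(P)$ and its cardinality is $f_\ell(P)$. The polytope counts as a face of itself.

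\subsection{Statement of the main result}
Suppose that $\varphi$ has a Lipschitz density. We shall see that $h$ is then of class $C^2$ outside the origin, and that the Cauchy transform of its Hessian along a line,
\begin{equation}\label{eq:C}
C(x,\xi):=\frac12D^2h(\xi)+\frac1{2\pi\ii}\,\mathrm{p.v.}\!\int_{-\infty}^{\infty}D^2h(\xi+sx)\,\frac{\dd s}s,
\end{equation}
exists for almost all $x,\xi\in\bS^{d-1}$. Let $\adj M$ be the adjugate of a matrix $M$, and let $[y^\ell]$ extract the coefficient of $y^\ell$.

\begin{theorem}\label{theo:main}
If the direction measure $\varphi$ has a Lipschitz density, then for all $\ell\in\{0,\ldots,d-1\}$,
\begin{equation}\label{eq:main}
\E f_\ell(\cZ_\varphi)=\frac{(d-1)!}{2^d(d-\ell)}\,[y^\ell]\int_{\bS^{d-1}}\int_{\bS^{d-1}}
\frac{\bigl\langle\nabla h(\xi),\adj\bigl(D^2h(\xi)+yC(x,\xi)\bigr)\xi\bigr\rangle}{h(x)^d}\,\dd\xi\,\dd x,
\end{equation}
where the integrals are with respect to surface measure. For an arbitrary direction measure $\varphi$, the number $\E f_\ell(\cZ_\varphi)$ is the limit of the right-hand side along any sequence of such measures converging weakly to $\varphi$.
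\end{theorem}

\subsection{Known results}\label{sec:known}
The main theorem of~\cite{K1} states that $\E f_\ell(\cZ_d)=\pi^{d-\ell}A[d,d-\ell]/(d-\ell)!$ for an explicit array $A[n,k]$. In~\cite{K2} it was extended to a family of isotropic models and brought to the form
\begin{equation}\label{eq:iso}
\E f_\ell(\cZ_d)=\binom d\ell\pi^{d-\ell-1}I_\ell,\qquad
I_\ell:=\int_{-\infty}^\infty\frac{(\frac\pi2+\ii Y)^\ell}{(\cosh Y)^{d+1}}\,\dd Y.
\end{equation}
In Section~\ref{sec:iso} we obtain~\eqref{eq:iso} as the case $h(x)=\|x\|$ of Theorem~\ref{theo:main}. High-dimensional asymptotics, such as $\E f_{d-1}(\cZ_d)\sim\sqrt{2\pi/3}\,d^{3/2}$, were derived in~\cite{K3}.

For general $\varphi$, Schneider~\cite{S82}, see also~\cite[Theorem~10.4.9]{SW}, showed that
\begin{equation}\label{eq:f0}
\E f_0(\cZ_\varphi)=2^{-d}|\Pi|\int_{\R^d}\eee^{-h(x)}\dd x=2^{-d}d!\,|\Pi|\,|\Pi^\circ|,
\end{equation}
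where $|\cdot|$ is the volume and $\Pi^\circ$ is the polar body. This is the case $\ell=0$ of~\eqref{eq:main}. The inequalities of Reisner~\cite{R85,R86} and Blaschke--Santal\'o turn~\eqref{eq:f0} into the case $\ell=0$ of
\begin{equation}\label{eq:guess}
2^{d-\ell}\binom d\ell\le\E f_\ell(\cZ_\varphi)\le\E f_\ell(\cZ_d).
\end{equation}
As $\cZ_\varphi$ is simple, \eqref{eq:guess} follows for $\ell=1$, and for all $\ell$ if $d\le3$. The other face numbers were related in~\cite{S09} to expected projection volumes of $\cZ_\varphi$ itself, but we are not aware of a formula in terms of $\Pi$, or of sharp bounds. The anisotropic facet number has recently appeared as the cost constant of a ranking algorithm~\cite{Bo}. The dependence of the law of $\cZ_\varphi$ on $\varphi$ is studied in~\cite{BOR}.

\section{Extremal direction measures}

It is natural to expect that~\eqref{eq:guess} holds for all $d$ and $\ell$. We prove the left inequality and disprove the right one.

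\subsection{The minimum}

\begin{theorem}\label{theo:lower}
For every direction measure $\varphi$ and every $\ell\in\{0,\ldots,d-1\}$,
\[
\E f_\ell(\cZ_\varphi)=\E f_\ell\bigl(\cZ_\varphi\cap(-\cZ_\varphi)\bigr)\ge2^{d-\ell}\binom d\ell.
\]
For each such $\ell$, the bound is attained if and only if $\varphi$ is concentrated on $d$ pairs of antipodal points.
\end{theorem}

For $\ell=0$, the idea of passing to symmetric random polytopes goes back to Reisner~\cite{R85}.

\subsection{Isotropy is not optimal}

\begin{theorem}\label{theo:saddle}
For every $\eps>0$ there is $d_0$ with the following property. If $d\ge d_0$ and $(\frac\pi4+\eps)d\le\ell\le d-1$, then there is an even spherical harmonic $g$ such that
\[
\E f_\ell(\cZ_{(1+sg)\varphi_0})>\E f_\ell(\cZ_d)\qquad\text{for all sufficiently small }s\ne0.
\]
\end{theorem}

\subsection{Upper bounds}
The next theorem limits what can be gained by giving up isotropy.

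\begin{theorem}\label{theo:upper}
For every direction measure $\varphi$ and every $\ell\in\{0,\ldots,d-1\}$,
\[
\E f_\ell(\cZ_\varphi)\le\min\Bigl\{14^{d-\ell},\ \pi^\ell,\ 1+\frac{c_\ell}{\sqrt d}\Bigr\}\,\E f_\ell(\cZ_d),
\]
where $c_\ell$ depends only on $\ell$. Moreover, $\E f_{d-1}(\cZ_\varphi)\le8d^{3/2}$.
\end{theorem}

This determines $\sup_\varphi\E f_\ell(\cZ_\varphi)$ up to asymptotic equivalence for fixed $\ell$, and up to a constant factor for fixed $d-\ell$. We do not find the exact supremum for $d\ge4$ and $\ell\ge2$. We also do not know whether $\pi/4$ is the true threshold in Theorem~\ref{theo:saddle}, and our proof gives no explicit $d_0$.

\section{Proof of Theorem~\ref{theo:main}}

\subsection{Introduction}
We count each face at its highest vertex in a direction $w$. This device is classical and was applied to random polytopes in~\cite{WW}. It leads to an integral over $d$ normal vectors, which a Fourier transform in $w$ turns into a single determinant.

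\subsection{Counting faces at their highest vertices}
Let $P$ be a simple $d$-polytope and let $w$ be orthogonal to none of its edges. Denote by $x_F(w)$ the maximizer of $\ip w\cdot$ on a face $F$. If $x$ is a vertex with outer facet normals $u_1,\ldots,u_d$, write $w=\sum_ia_iu_i$. A face through $x$ is obtained by releasing some of these $d$ facets, and $x$ is its maximizer if and only if $a_i>0$ for all released facets. Hence
\begin{equation}\label{eq:morse}
\sum_{F\colon x_F(w)=x}t^{d-\dim F}y^{\dim F}=\prod_{i=1}^d(t+y\ind_{\{a_i>0\}}).
\end{equation}
For $t,y\ge0$ put $\varphi_x(\dd v):=(t+y\ind_{\{\ip vx>0\}})\varphi(\dd v)$ and
\[
W(x,w):=\frac1{d!}\int|\det(v_1,\ldots,v_d)|\,\ind_{\{w\in\pos(v_1,\ldots,v_d)\}}\,\varphi_x(\dd v_1)\cdots\varphi_x(\dd v_d),
\]
where $\pos$ is the positive hull.

\begin{lemma}\label{lem:mecke}
Let $\varphi$ be any direction measure, and let $P$ be either $\cZ_\varphi$ or $\cZ_{\varphi/2}\cap(-\cZ_{\varphi/2})$. For almost every $w$ and every bounded Borel function $\vartheta$,
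\begin{equation}\label{eq:mecke}
\E\sum_{m=0}^d\sum_{F\in\cF_m(P)}t^{d-m}y^m\vartheta(x_F(w))=\int_{\R^d}\vartheta(x)\,\eee^{-h(x)}W(x,w)\,\dd x.
\end{equation}
\end{lemma}

\begin{proof}
The distances $\tau$ have diffuse laws, so a.s.\ bounding hyperplanes with linearly dependent normals have no common point. Thus $P$ is simple. In both models, the bounding hyperplanes with outer normal $u$ and distance $\tau$ have intensity $\varphi(\dd u)\dd\tau$, hyperplanes through a common vertex stem from different Poisson points, and $\mathbb P[x\in P]=\eee^{-h(x)}$. By~\eqref{eq:morse}, the Mecke formula and the substitution $\tau_i=\ip{u_i}x$, the left-hand side of~\eqref{eq:mecke} equals
\begin{equation}\label{eq:mecke2}
\frac1{d!}\int_{\R^d}\vartheta(x)\eee^{-h(x)}\int|\det(u_1,\ldots,u_d)|\prod_{i=1}^d\ind_{\{\ip{u_i}x>0\}}(t+y\ind_{\{a_i>0\}})\,\varphi^d(\dd u)\,\dd x.
\end{equation}
Substitute $v_i=(\sgn a_i)u_i$. Since $\varphi$ is even, $v_i$ receives the weight $(t+y)\ind_{\{\ip{v_i}x>0\}}+t\ind_{\{\ip{v_i}x<0\}}$. It remains to note that $\varphi(x^\perp)=0$ for almost all $x$.
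\end{proof}

\subsection{The determinant}
For $\eps>0$ define the symmetric matrix
\[
C_\eps(x,\xi):=\frac1\pi\int_{\{\ip vx>0\}}\frac{vv^\top}{\eps-\ii\ip v\xi}\,\varphi(\dd v),
\]
and let $h_\eps$ be a function with $\nabla h_\eps(\xi)=\frac1\pi\int v\arctan(\ip v\xi/\eps)\,\varphi(\dd v)$. In the next two lemmas $\varphi$ has a Lipschitz density. Evenness of $\varphi$ gives
\[
D^2h_\eps(\xi)=C_\eps(x,\xi)+C_\eps(-x,\xi)=2\operatorname{Re}C_\eps(x,\xi).
\]

\begin{lemma}\label{lem:fourier}
Let $\varrho$ be a Schwartz function and $\hat\varrho(\xi)=\int\varrho(w)\eee^{-\ii\ip w\xi}\dd w$. For $x\neq 0$,
\[
\int_{\R^d}\varrho(w)W(x,w)\,\dd w=2^{-d}\lim_{\eps\downarrow0}\int_{\R^d}\hat\varrho(\xi)\det\bigl(tD^2h_\eps(\xi)+yC_\eps(x,\xi)\bigr)\dd\xi,
\]
coefficientwise as polynomials in $t$ and $y$.
\end{lemma}

\begin{proof}
Substituting $w=\sum a_iv_i$, we see that the left-hand side is the limit of
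\[
\frac1{d!}\int\det(v_1,\ldots,v_d)^2\int_{(0,\infty)^d}\varrho\Bigl(\sum a_iv_i\Bigr)\eee^{-\eps\sum a_i}\,\dd a\,\varphi_x^d(\dd v).
\]
By Fourier inversion the inner integral is $(2\pi)^{-d}\int\hat\varrho(\xi)\prod_i(\eps-\ii\ip{v_i}\xi)^{-1}\dd\xi$. Now use the Cauchy--Binet formula $\frac1{d!}\int\det(v_1,\ldots,v_d)^2\nu^d(\dd v)=\det\int vv^\top\nu(\dd v)$, which holds for complex measures $\nu$.
\end{proof}

\begin{lemma}\label{lem:limit}
As $\eps\downarrow0$, we have $\nabla h_\eps\to\nabla h$ boundedly and $D^2h_\eps\to D^2h$ locally uniformly on $\R^d\setminus\{0\}$. If $\sigma>0$ is the sine of the angle between $x\in\bS^{d-1}$ and $\xi$, then
\begin{equation}\label{eq:dom}
\sup_{\eps>0}\|C_\eps(x,\xi)\|\le c(\varphi)\,\|\xi\|^{-1}\log(2/\sigma).
\end{equation}
For every $x$ and almost every $\xi$ we have $C_\eps(x,\xi)\to C(x,\xi)$ and $\pi C(x,\xi)\xi=\ii\nabla h(x)$.
\end{lemma}

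\begin{proof}
By scaling, let $\|\xi\|=1$, and write $x=\ip x\xi\xi+\sigma\xi'$ with a unit vector $\xi'\perp\xi$. Let $R(b)$ be the density of the image of $vv^\top\ind_{\{\ip vx>0\}}\varphi(\dd v)$ under $v\mapsto b=\ip v\xi$, so that $\pi C_\eps=\int_{-1}^1R(b)(\eps-\ii b)^{-1}\dd b$. Write $v=b\xi+\sqrt{1-b^2}\,v'$ with $v'\in\bS^{d-1}\cap\xi^\perp$. For $|b|\le1/2$ the indicator differs from its value at $b=0$ only if $|\ip{v'}{\xi'}|\le2|b|/\sigma$. Hence
\[
\|R(b)-R(0)\|\le c(\varphi)\min\{1,|b|/\sigma\},\qquad|b|\le1/2.
\]
Since $\int_{-1/2}^{1/2}(\eps-\ii b)^{-1}\dd b=2\arctan\frac1{2\eps}$, this gives~\eqref{eq:dom} and the existence of $C_0:=\lim_{\eps\downarrow0}C_\eps$. Without the indicator the same estimate holds with $\sigma=1$, so $D^2h_\eps$ converges locally uniformly. Dominated convergence gives $\nabla h_\eps\to\nabla h$ and $\pi C_0\xi=\ii\int_{\{\ip vx>0\}}v\,\varphi(\dd v)=\ii\nabla h(x)$.

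It remains to identify $C_0$. For $\ip vx>0$, the function $s\mapsto(\eps-\ii\ip v{\xi+sx})^{-1}$ belongs to the Hardy space $H^2$ of the upper half-plane. Its norm $(\pi/(\eps\ip vx))^{1/2}$ is $\varphi$-integrable, so $s\mapsto C_\eps(x,\xi+sx)$ belongs to $H^2$ as well. By~\eqref{eq:dom} it converges in $L^2(\dd s)$. Thus $s\mapsto C_0(x,\xi+sx)$ is in $H^2$ and has real part $\frac12D^2h(\xi+sx)$. Its imaginary part is the Hilbert transform of its real part, which says that $C_0=C$ almost everywhere.
\end{proof}

\subsection{Completion of the proof}
Take $\vartheta=1$ in~\eqref{eq:mecke} and integrate against the standard Gaussian density $\varrho(w)$. The right-hand side becomes the $\varphi^d$-integral of a function which is jointly continuous in $(v_1,\ldots,v_d)$ and in the norm $h$. Hence $\E f_\ell(\cZ_\varphi)$ is weakly continuous in $\varphi$, and it suffices to prove~\eqref{eq:main}.

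The matrix $M_\eps:=tD^2h_\eps+yC_\eps$ is symmetric and is the Jacobian of a smooth map of $\xi$. Its adjugate is therefore divergence free, and
\[
\partial_t\det M_\eps=\operatorname{tr}(\adj M_\eps\cdot D^2h_\eps)=\operatorname{div}_\xi(\adj M_\eps\cdot\nabla h_\eps).
\]
Apply Lemma~\ref{lem:fourier} with $\hat\varrho(\xi)=\eee^{-\|\xi\|^2/2}$, integrate by parts, and let $\eps\downarrow0$ using Lemma~\ref{lem:limit}. At $t=1$ we obtain
\[
\partial_t\int\varrho(w)W(x,w)\,\dd w=2^{-d}\int_{\R^d}\eee^{-\|\xi\|^2/2}\bigl\langle\nabla h(\xi),\adj(D^2h(\xi)+yC(x,\xi))\xi\bigr\rangle\dd\xi.
\]
The scalar product is homogeneous of degree $2-d$ in $\xi$ and of degree $0$ in $x$. So the radial integral in $\xi$ equals $\int_0^\infty r\eee^{-r^2/2}\dd r=1$, and the radial integral in $x$ in~\eqref{eq:mecke} equals $(d-1)!\,h(x)^{-d}$. The $t$-derivative of the left-hand side of~\eqref{eq:mecke} at $t=1$ is $\sum_\ell(d-\ell)\E f_\ell(\cZ_\varphi)y^\ell$. This proves Theorem~\ref{theo:main}.\hfill$\Box$

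\subsection{The isotropic case}\label{sec:iso}
Let $h(x)=\|x\|$. For unit vectors $x,\xi$ write $x=c\xi+\sigma\xi'$ with $c=\tanh Y$ and $\sigma=1/\cosh Y$. Put $\zeta:=\frac\pi2+\ii Y$ and $z:=\pi+y\zeta$. The matrix $D^2h(\xi+sx)$ acts on $\{x,\xi\}^\perp$ as the scalar $(1+2cs+s^2)^{-1/2}$, and this is also its trace on the plane spanned by $x,\xi$. Since
\[
\mathrm{p.v.}\!\int_{-\infty}^\infty\frac{\dd s}{s\sqrt{1+2cs+s^2}}=-\log\frac{1+c}{1-c}=-2Y,
\]
the corresponding scalar and trace for $\pi C$ are both equal to $\zeta$. Using $\pi C\xi=\ii x$, we find that in an orthonormal basis starting with $\xi,\xi'$,
\[
M:=\pi(D^2h+yC)=\begin{pmatrix}\ii yc&\ii y\sigma\\ \ii y\sigma&z-\ii yc\end{pmatrix}\oplus z\,\mathrm{Id}_{d-2}.
\]
Thus $\ip\xi{\adj M\,\xi}=z^{d-2}(z-\ii yc)$ and $\det M=\ii yz^{d-2}(cz-\ii y)$. With a prime for $\dd/\dd Y$, it follows that
\begin{align}
(d-1)\sigma^{d-1}\ip\xi{\adj M\,\xi}&=dz^{d-1}\sigma^{d+1}-(cz^{d-1}\sigma^{d-1})',\label{eq:adjM}\\
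(d-1)\sigma^{d-1}\det M&=-\ii y\,(z^{d-1}\sigma^{d-1})'.\label{eq:detM}
\end{align}
Let $\omega_d$ be the area of $\bS^{d-1}$. For fixed $x$, the measure $\dd\xi$ becomes $\omega_{d-1}\sigma^{d-1}\dd Y$, and
\begin{equation}\label{eq:omega}
(d-2)!\,\omega_d\,\omega_{d-1}=(2\pi)^d/\pi.
\end{equation}
So~\eqref{eq:main} and~\eqref{eq:adjM} give $\sum_\ell(d-\ell)\E f_\ell(\cZ_d)y^\ell=d\int z^{d-1}\sigma^{d+1}\dd Y$, which is~\eqref{eq:iso}.

\section{Proof of Theorem~\ref{theo:saddle}}

\subsection{Introduction}
The second variation of $\E f_\ell$ at $\varphi_0$ is described by a kernel depending on one angle. A fourth order differential operator turns this kernel into a positive measure, whose limit as $d\to\infty$ we can analyse. If the second variation were nonpositive, the limit would have a density holomorphic in the unit disc. This fails when $\lim\ell/d>\pi/4$.

Throughout this section, $\cF_m:=\cF_m(\cZ_d)$ and $\bar f_m:=\E f_m(\cZ_d)$. In the notation of Section~\ref{sec:iso} we have $\sigma=1/\sin\zeta$ and $c=\ii\cot\zeta$.

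\subsection{The integrals $I_m$}
Let $S:=\sum_{j=0}^d\sum_{n\ge1}L_{jn}/(\pi n)$, where the $L_{jn}$ are independent with density $\frac12\eee^{-|s|}$. The product formula for the sine gives $\E\eee^{\zeta S}=(\zeta/\sin\zeta)^{d+1}$ for $|\operatorname{Re}\zeta|<\pi$. The saddle point in part (b) below is the one used in~\cite{K3}.

\begin{lemma}\label{lem:I}
{\rm(a)} We have $I_{d-k}=\pi\E|S|^k/k!$ for $0\le k\le d$. The sequence $I_0,\ldots,I_d$ is log-concave, and $I_0$ is its smallest term.

{\rm(b)} Let $d\to\infty$ and $m/d\to\mu\in(0,1)$. Define $\psi\in(0,\frac\pi2)$ by $\psi\cot\psi=\mu$. For every integer $j\ge0$,
\[
\frac1{I_m}\int_{-\infty}^\infty(\cot\zeta)^j\zeta^{m-1}\sigma^{d+1}\dd Y\longrightarrow\frac{(\cot\psi)^j}\psi.
\]

{\rm(c)} If $m\le d$ and $m/d\to1$, then $I_{m-1}/I_m\to\infty$.
\end{lemma}

\begin{proof}
(a) The function $\zeta^{d-k}\sigma^{d+1}=\zeta^{-k-1}\E\eee^{\zeta S}$ is the two-sided Laplace transform of $s\mapsto\E[(S-s)^k\ind_{\{S>s\}}]/k!$. Inversion at $s=0$ gives the formula. For a log-concave density on $[0,\infty)$, such as that of $|S|$, the $k$-th moment divided by $k!$ is log-concave in $k$; see~\cite{Borell}. Finally, $I_0\le\int\sigma\,\dd Y=\pi=I_d$.

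(b) Shift both integrals to the line $\zeta=\psi_d+\ii Y$, where $\psi_d\cot\psi_d=m/(d+1)$. Let $\Theta(Y)$ be $\zeta^m(\sin\zeta)^{-d-1}$ divided by its value at $Y=0$. Taylor's formula gives $\Theta(Y/\sqrt d)\to\eee^{-aY^2/2}$ with $a=(\sin\psi)^{-2}-\mu\psi^{-2}>0$. Since $|\E\eee^{\zeta S}|\le\E\eee^{\psi_dS}$, we have $|\Theta(Y)|\le(1+Y^2/\psi_d^2)^{-(d+1-m)/2}$. The factor $(\cot\zeta)^j/\zeta$ is uniformly bounded on these lines, so dominated convergence applies.

(c) By (a), $I_{m-1}/I_m$ is nondecreasing in $m$. Apply (b) with $j=0$ and let $\mu\uparrow1$, so that $\psi\downarrow0$.
\end{proof}

\subsection{The highest vertex of a typical face}
Fix orthonormal vectors $n,n'$. For $1\le m\le d$ define the law of a random point $x$ by
\[
\E_m\vartheta(x):=\frac1{\bar f_m}\E\sum_{F\in\cF_m}\vartheta(x_F(n)),
\]
and put $p:=\ip xn$, $q:=\ip x{n'}$. By Lemma~\ref{lem:mecke} and isotropy,
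\begin{equation}\label{eq:pq}
p=\|x\|\cos\gamma,\qquad q=\|x\|\,U\sin\gamma,
\end{equation}
where $\|x\|,\gamma,U$ are independent, $\|x\|$ has the Gamma distribution with shape $d$ and rate $1$, and $U$ is a coordinate of a uniform point of $\bS^{d-2}$. We shall use the Gegenbauer polynomials in the form
\begin{equation}\label{eq:geg}
P_j(\rho)=\E\bigl(\rho+\ii U\sqrt{1-\rho^2}\bigr)^j.
\end{equation}

\begin{lemma}\label{lem:pq}
Let $d\to\infty$ and $m/d\to\mu\in(0,1]$.

{\rm(a)} Let $\mu<1$ and $\kappa:=\cot\psi$. Let $r,G_1,G_2$ be independent, where $G_1,G_2$ are standard Gaussian and $r$ has the density $\kappa^{-2}r\eee^{-r^2/(2\kappa^2)}$ on $(0,\infty)$. Then $(p,q)/\sqrt d$ converges to $(r+G_1,G_2)$ in distribution and with all moments.

{\rm(b)} If $\mu=1$, then $\E_m|pq|=o(\E_m[p|p|])$.
\end{lemma}

\begin{proof}
For a unit vector $x$ and $j\ge1$, the polynomial $H(w)=\|w\|^jP_j(\ip wx/\|w\|)$ is harmonic. If $\varrho$ is $H$ times the standard Gaussian density, then $\hat\varrho(\xi)=(-\ii)^jH(\xi)\eee^{-\|\xi\|^2/2}$ by Hecke's identity. By~\eqref{eq:dom} we may pass to the limit under the integral in Lemma~\ref{lem:fourier}. For $t=1$ this gives
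\[
\int\varrho(w)W(x,w)\,\dd w=\frac{(-\ii)^j2^{j/2-1}\Gamma(j/2)\,\omega_{d-1}}{(2\pi)^d}\int_{-\infty}^\infty P_j(c)\det M\;\sigma^{d-1}\dd Y.
\]
Insert~\eqref{eq:detM} and integrate by parts. Then use~\eqref{eq:mecke}, \eqref{eq:omega} and~\eqref{eq:iso}, and compare the coefficients of $y^m$. With a standard Gaussian vector $w$, the result is
\begin{equation}\label{eq:moments}
\E\|w\|^j\cdot\E_mP_j(\cos\gamma)=2^{j/2-1}\Gamma\Bigl(\frac j2\Bigr)\frac md\,\frac{(-\ii)^{j-1}}{I_m}\int_{-\infty}^\infty P_j'(\ii\cot\zeta)\,\zeta^{m-1}\sigma^{d+1}\dd Y.
\end{equation}

(a) By~\eqref{eq:geg}, we have coefficientwise $P_j(\rho)\to\rho^j$ and $d^{j/2}P_j(s/\sqrt d)\to\mathrm{He}_j(s):=\E(s+\ii G_2)^j$. By Lemma~\ref{lem:I}(b) and $\mu/\psi=\kappa$, the right-hand side of~\eqref{eq:moments} tends to
\[
2^{j/2}\Gamma(\tfrac j2+1)\kappa^j=\E r^j=\E\,\mathrm{He}_j(r+G_1).
\]
Since $\E\|w\|^j\sim d^{j/2}$, induction on $j$ shows that the moments of $\sqrt d\cos\gamma$ tend to those of $r+G_1$, which determine its law. Now use~\eqref{eq:pq}.

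(b) Lemma~\ref{lem:I}(c) and~\eqref{eq:moments} with $j=1$ give $\E_mp/\sqrt d\to\infty$. If $[\alpha,\beta]$ is the range of $\ip n\cdot$ on a face, then $\beta|\beta|-\alpha|\alpha|\ge(\beta-\alpha)^2/2$. By the symmetry $n\mapsto-n$ and Jensen's inequality,
\begin{equation}\label{eq:ppos}
\E_m[p|p|]\ge(\E_mp)^2>0.
\end{equation}
Next, $\ip n{x_F(n)}\ge\ip n{x_F(n_0)}$ for a fixed unit vector $n_0$. Averaging over $n\in\bS^{d-1}$ shows that the negative part of $p$ has mean at most $\E_m\|x\|/\sqrt d=\sqrt d$. Hence, by~\eqref{eq:pq},
\[
\E_m|pq|\le\frac{d+1}{\sqrt{d-1}}\,\E_m|p|\le\frac{d+1}{\sqrt{d-1}}\,(\E_mp+2\sqrt d)=o\bigl((\E_mp)^2\bigr).\qedhere
\]
\end{proof}

\subsection{The second variation}
Let $2\le\ell\le d-1$. For unit vectors $u,v$ put $H_1^-:=\{\ip u\cdot\le\tau_1\}$ and $H_2^-:=\{\ip v\cdot\le\tau_2\}$, with boundaries $H_1,H_2$. Define
\begin{multline*}
J(u,v):=\E\int_0^\infty\!\!\int_0^\infty\bigl(f_\ell(\cZ_d\cap H_1^-\cap H_2^-)-f_\ell(\cZ_d\cap H_1^-)\\
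-f_\ell(\cZ_d\cap H_2^-)+f_\ell(\cZ_d)\bigr)\dd\tau_1\dd\tau_2.
\end{multline*}
Let $K(\theta):=-\sum J(\pm u,\pm v)$, where the sum is over the four choices of signs and $\theta=\angle(u,v)$. We regard $K$ as an even $\pi$-periodic function.

\begin{lemma}\label{lem:second}
For fixed $d$ and even bounded functions $g$ with $\|g\|_\infty\to0$,
\[
\E f_\ell(\cZ_{(1+g)\varphi_0})=\bar f_\ell-\frac18\iint K(\angle(u,v))g(u)g(v)\,\varphi_0(\dd u)\varphi_0(\dd v)+O(\|g\|_\infty^3).
\]
\end{lemma}

\begin{proof}
First let $g\ge0$. Then the perturbed polytope arises by cutting $\cZ_d$ with an independent Poisson process of half-spaces with intensity $g(u)\varphi_0(\dd u)\dd\tau$. Only those with $\tau\le R:=\max_{x\in\cZ_d}\|x\|$ matter. Given $\cZ_d$, the expected value of $f_\ell$ is therefore the series whose $j$-th term is $1/j!$ times the integral of the $j$-th difference of $f_\ell$ under adding $j$ half-spaces. This term is bounded by
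\[
\bigl(2\|g\|_\infty\varphi_0(\bS^{d-1})R\bigr)^j\,(f_{d-1}(\cZ_d)+j)^d/j!.
\]
Cover the sphere by finitely many small caps. Then $R$ is at most twice the first time $\tau$ by which $\eta$ has visited all caps, so $R$ has an exponential tail. Since $f_{d-1}(\cZ_d)\le\eta(\{\tau\le R\})$, the facet number has all moments. Thus the terms with $j\ge3$ contribute $O(\|g\|_\infty^3)$.

The term with $j=2$ gives the stated quadratic form. By isotropy, the linear term and the bilinear pairing of $g$ with the constant function $1$ are multiples of $\int g\,\dd\varphi_0$. Both vanish, because a constant $g$ merely rescales $\cZ_d$. For general $g$, put $a=\|g\|_\infty$ and apply what we have proved to $(g+a)/(1-a)\ge0$, which defines a multiple of $(1+g)\varphi_0$.
\end{proof}

\subsection{A fourth order identity}
A \emph{test function} is a smooth, even, $\pi$-periodic function $b$ vanishing near $0$. Given such $b$, put
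\[
\Phi(p,q):=\sqrt{p^2+q^2}\;b\Bigl(\arccos\frac q{\sqrt{p^2+q^2}}\Bigr),\qquad\Phi_-(p,q):=\Phi(p,q)\ind_{\{p<0\}}.
\]
Both functions are Lipschitz, smooth outside the origin, and zero when $|q|/|p|$ is large. Define $\Psi(p,q):=\int_0^q\Phi(p,s)\,\dd s$ and
\[
\Phi^*:=p\,\Phi-q\,\partial_p\Psi,
\]
and define $\Phi_-^*$ from $\Phi_-$ in the same way. The function $\Psi$ is $C^1$ with $\partial_p\Psi=O(|p|)$. So $\Phi^*$ and $\Phi_-^*$ are continuous and homogeneous of degree $2$, and
\begin{equation}\label{eq:Phistar}
\Phi^*(p,q)=b(\pi/2)\,p|p|+O(|pq|),
\end{equation}
with a constant depending only on $b$. Let $\cL:=\dd^2/\dd\theta^2+1$ and $\cN_d:=\bar f_{\ell+1}\E_{\ell+1}[p|p|]$. By~\eqref{eq:ppos}, which holds for all $d$ and $m\ge1$, we have $\cN_d>0$.

\begin{lemma}\label{lem:fourth}
The function $K$ is continuous and $K(0)\le2\cN_d$. For every test function $b$,
\begin{equation}\label{eq:fourth}
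\int_0^\pi K\,\cL^2b\;\dd\theta=8\bar f_\ell\,\E_\ell\Phi_-^*(p,q)+8\bar f_{\ell+1}\,\E_{\ell+1}\Phi^*(p,q).
\end{equation}
If $b\ge0$, both terms on the right are nonnegative.
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to polygons.} Let $u,v$ lie in a fixed plane. Write $\chi(A)=1$ if $A\ne\varnothing$ and $\chi(\varnothing)=0$. For almost all $\tau_1,\tau_2$, the $\ell$-faces of $\cZ_d\cap H_1^-\cap H_2^-$ are the nonempty sets $F\cap A_1\cap A_2$, where $A_i\in\{H_i^-,H_i\}$ and $\dim F-\ell$ is the number of hyperplanes among $A_1,A_2$. Whether such a set is empty depends only on the projection $Q_F$ of $F$ to the plane. Therefore
\[
K=-\sum_{j=0}^2\E\sum_{F\in\cF_{\ell+j}}D_j(Q_F),
\]
where $D_0(Q),D_1(Q),D_2(Q)$ are obtained by integrating over $\tau_1,\tau_2>0$, and summing over the four signs, the respective expressions
\begin{gather*}
\chi(Q\cap H_1^-\cap H_2^-)-\chi(Q\cap H_1^-)-\chi(Q\cap H_2^-)+1,\\
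\chi(Q\cap H_1\cap H_2^-)-\chi(Q\cap H_1)+\chi(Q\cap H_1^-\cap H_2)-\chi(Q\cap H_2),\\
\chi(Q\cap H_1\cap H_2).
\end{gather*}
By isotropy, each $Q=Q_F$ is a.s.\ a polygon none of whose edge lines passes through $0$.

\emph{Step 2: Evaluation.} Let $\Gamma_Q$ be the part of $\partial Q$ visible from $0$, with $\Gamma_Q=\varnothing$ if $0\in Q$. For a polygonal curve $\Gamma$ put
\[
T(\Gamma):=\frac12\int_\Gamma\bigl(|\ip vx|\,|\ip u{\dd x}|+|\ip ux|\,|\ip v{\dd x}|\bigr).
\]
We claim that, with $a$ running over the endpoints of $\Gamma_Q$,
\begin{equation}\label{eq:D}
D_2=|Q|\,|\sin\theta|,\qquad D_1=|Q|\,|\sin\theta|-T(\partial Q),\qquad D_0=\frac12\sum_a|\ip ua\ip va|-T(\Gamma_Q).
\end{equation}
The first formula is a change of variables. For the second, let $[\alpha,\beta]$ be the range of $\ip v\cdot$ on a nonempty chord $Q\cap H_1$. Integrating the first two terms over $\tau_2$ and summing over $\pm v$ gives
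\[
-\operatorname{dist}(0,[\alpha,\beta])=\tfrac12(\beta-\alpha)-\tfrac12(|\alpha|+|\beta|).
\]
Now integrate over all chords and add the symmetric expression.

For the third formula we may assume $0\notin Q$, since otherwise both sides vanish. A convex set $A\ni0$ meets $Q$ if and only if it meets $\Gamma_Q$. In that case $A\cap\Gamma_Q$ is an arc, since the part of $\Gamma_Q$ between two of its points lies in the triangle they span with $0$. Generically, then, $2\chi(Q\cap A)$ is the number of endpoints of $\Gamma_Q$ in $A$ plus $\#(\Gamma_Q\cap\partial A)$. Writing $H_i^+$ for the complement of $H_i^-$, we find that twice the integrand of $D_0$ is
\[
\sum_a\ind_{\{a\in H_1^+\cap H_2^+\}}-\#(\Gamma_Q\cap H_1\cap H_2^+)-\#(\Gamma_Q\cap H_1^+\cap H_2).
\]
Integration and summation over the signs complete the proof of~\eqref{eq:D}.

Continuity of $K$ follows from~\eqref{eq:D} by dominated convergence. The integrand of $D_0$ is nonnegative for equal normals and zero for opposite normals. So at $\theta=0$ we have $D_0\ge0$, $D_2=0$ and $-D_1=\beta|\beta|-\alpha|\alpha|$, where $[\alpha,\beta]$ is now the range of $\ip u\cdot$ on $Q$. This gives $K(0)\le2\cN_d$.

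\emph{Step 3: Differentiation.} Let $u,v$ have polar angles $\theta_1,\theta_2$. The distribution $\cL|\cos\theta|$ consists of masses $2$ at the zeros of the cosine. Hence $\int_0^\pi|\sin\theta|\,\cL^2b\,\dd\theta=0$ and, for any vectors $a,a'$ in the plane,
\[
\int_0^{2\pi}\!\!\int_0^{2\pi}(\cL^2b)(\theta_1-\theta_2)\,|\ip ua\ip v{a'}|\,\dd\theta_1\dd\theta_2=16\|a\|\|a'\|\,b(\angle(a,a')).
\]
Since $b(0)=0$, only the terms $T$ in~\eqref{eq:D} survive this integration. If $\delta(x)$ is the angle between $x$ and the edge on which it lies, and $\dd s$ is arc length, we get
\begin{equation}\label{eq:edges}
\int_0^\pi K\,\cL^2b\,\dd\theta=\frac4\pi\,\E\Bigl[\sum_{F\in\cF_\ell}\int_{\Gamma_{Q_F}}\|x\|b(\delta(x))\,\dd s+\sum_{F\in\cF_{\ell+1}}\int_{\partial Q_F}\|x\|b(\delta(x))\,\dd s\Bigr].
\end{equation}

Let $x$ run counterclockwise around $\partial Q$ together with an outer unit normal $n$ of polar angle $\alpha$. Let $n'$ be $n$ rotated by $\pi/2$, and put $p=\ip xn$, $q=\ip x{n'}$. On an edge we have $\dd p=0$, $\dd q=\dd s$ and $\|x\|b(\delta(x))=\Phi(p,q)$, and the edge belongs to $\Gamma_Q$ if and only if $p<0$. At a vertex, $\dd p=q\,\dd\alpha$ and $\dd q=-p\,\dd\alpha$. The identity $\oint\dd\Psi=0$ thus reads
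\[
\int_{\partial Q}\Phi\,\dd s=\int_0^{2\pi}\Phi^*\,\dd\alpha,
\]
and the same holds for $\Phi_-$. By isotropy, the two terms of~\eqref{eq:edges} are the two terms of~\eqref{eq:fourth}.
\end{proof}

\subsection{Completion of the proof}
Suppose that Theorem~\ref{theo:saddle} fails along a sequence of pairs $(d,\ell)$ with $d\to\infty$. We may assume that $\ell/d\to\mu\in(\frac\pi4,1]$. By Lemma~\ref{lem:second} and the Funk--Hecke theorem, all even coefficients in the expansion $K(\theta)=\sum_ja_jP_j(\cos\theta)$ are nonnegative. The odd ones vanish. As $K$ is continuous, the series converges uniformly~\cite{Sch}, and $\sum_ja_j=K(0)\le2\cN_d$.

The functions $A_d(\rho):=\cN_d^{-1}\sum_ja_j\rho^j$ are thus bounded by $2$ on the closed unit disc. By Montel's theorem, a subsequence converges locally uniformly in the open disc to an even holomorphic function $A$. By~\eqref{eq:geg}, and since $U\to0$ in probability,
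\[
K(\theta)/\cN_d=\E A_d(\cos\theta+\ii U\sin\theta)\longrightarrow A(\cos\theta)
\]
boundedly on $(0,\pi)$. Hence, for every test function $b$,
\begin{equation}\label{eq:holo}
\frac1{\cN_d}\int_0^\pi K\,\cL^2b\,\dd\theta\longrightarrow\int_0^\pi b(\theta)B(\cos\theta)\,\dd\theta,
\end{equation}
where $B:=((1-\rho^2)\partial_\rho^2-\rho\partial_\rho+1)^2A$ is even and holomorphic in the open unit disc.

\vspace*{2mm}\noindent
\emph{Case 1: $\mu=1$.} Let $b\ge0$. Discard the first term in~\eqref{eq:fourth} and apply~\eqref{eq:Phistar} and Lemma~\ref{lem:pq}(b) to the second. This gives $\int_0^\pi b(\theta)B(\cos\theta)\dd\theta\ge8b(\pi/2)$, which is impossible for a narrow bump $b$ at $\pi/2$.

\vspace*{2mm}\noindent
\emph{Case 2: $\pi/4<\mu<1$.} Since $\psi\cot\psi$ is decreasing, we have $\psi<\pi/4$, that is $\kappa>1$. By~\eqref{eq:iso} and Lemma~\ref{lem:I}(b), $\bar f_\ell/\bar f_{\ell+1}$ tends to $\lambda:=\pi\kappa/(1-\mu)$. Let now $(p,q):=(r+G_1,G_2)$. Gaussian integration by parts gives $\E[G_1\Phi]=\E[\partial_p\Phi]=\E[q\,\partial_p\Psi]$. Thus $\E\Phi^*=\E[r\Phi]$, and likewise for $\Phi_-$. By Lemmas~\ref{lem:pq}(a) and~\ref{lem:fourth}, the limit in~\eqref{eq:holo} equals
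\[
\frac8{\E[p|p|]}\,\E\bigl[r(1+\lambda\ind_{\{p<0\}})\Phi(p,q)\bigr].
\]
Substitute $|p|=s$ and $q=s\cot\theta$. For $-1<\rho<1$ we obtain, with a constant $c_0>0$,
\begin{equation}\label{eq:B}
B(\rho)=\frac{c_0}{(1-\rho^2)^{3/2}}\int_0^\infty s^2\,\nu(s)\exp\Bigl(-\frac{s^2}2\cdot\frac{\rho^2}{1-\rho^2}\Bigr)\dd s,
\end{equation}
where
\[
\nu(s):=\int_0^\infty r^2\eee^{-r^2/(2\kappa^2)}\bigl(\eee^{-(s-r)^2/2}+(1+\lambda)\eee^{-(s+r)^2/2}\bigr)\dd r.
\]
Completing the square shows that $\nu(s)$ lies between two positive multiples of $(1+s^2)\eee^{-s^2/(2(1+\kappa^2))}$ for $s\ge0$. For $\rho=\ii a$ the exponential in~\eqref{eq:B} is $\exp(\frac{s^2}2\frac{a^2}{1+a^2})$. So the right-hand side of~\eqref{eq:B} continues analytically along the segment $\{\ii a\colon0\le a<1/\kappa\}$ and tends to $+\infty$ as $a\uparrow1/\kappa$. But $\ii/\kappa$ lies in the open unit disc, where $B$ is holomorphic. This contradiction proves Theorem~\ref{theo:saddle}.\hfill$\Box$

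\section{Further proofs}

\subsection{Proof of Theorem~\ref{theo:lower}}
The equality of the two expectations follows from Lemma~\ref{lem:mecke} with $\vartheta=1$ and from scale invariance. The polytope $P:=\cZ_\varphi\cap(-\cZ_\varphi)$ is simple and centrally symmetric. Let $n_j$ be the number of its vertices at which exactly $j$ of the coefficients $a_i$ in~\eqref{eq:morse} are positive. Then $f_\ell(P)=\sum_j\binom j\ell n_j$, and $(n_j)$ is the $h$-vector of the polar of $P$. In particular, $n_j=n_{d-j}$, $n_0=1$ and $n_1=f_{d-1}(P)-d$.

Stanley~\cite{St} proved that the $h$-vector of a centrally symmetric simplicial $d$-polytope satisfies $n_j-n_{j-1}\ge\binom dj-\binom d{j-1}$ for $1\le j\le d/2$. Thus $n_j\ge\binom dj$ for all $j$, and
\[
f_\ell(P)-2^{d-\ell}\binom d\ell=\sum_j\binom j\ell\Bigl(n_j-\binom dj\Bigr)\ge\binom{d-1}\ell\bigl(f_{d-1}(P)-2d\bigr)\ge0.
\]

If $\varphi$ is concentrated on $d$ antipodal pairs, then $P$ is a parallelotope. Otherwise its support contains pairwise non-parallel vectors $u_0,\ldots,u_d$ spanning $\R^d$. The polytope $\bigcap_i\{|\ip{u_i}x|\le1\}$ has $2d+2$ facets, and this persists under small perturbations. For any large $R$, with positive probability $\eta$ has exactly one point near each $(u_i,1)$ and no other point with $\tau\le R$. Then $f_{d-1}(P)=2d+2$, so the inequality is strict in expectation.\hfill$\Box$

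\subsection{Proof of Theorem~\ref{theo:upper}: The factor $14^{d-\ell}$}
Put $k:=d-\ell$. We shall show that
\begin{equation}\label{eq:two}
\E f_{d-k}(\cZ_\varphi)\le\frac{(8d)^k}{k!}\binom dk^{1/2},\qquad\E f_{d-k}(\cZ_d)\ge\binom dk\frac{d^{k/2}}{\sqrt{k!}}.
\end{equation}
Since $d^k/k!\le\eee^k\binom dk$, the quotient of these bounds is at most $(8\sqrt\eee)^k<14^k$. The first bound with $k=1$ is the asserted estimate for facets.

For the second bound, keep only the terms with $n=1$ in $S$. By Jensen's inequality this does not increase $\E|S|^k$. These terms sum in law to $\pi^{-1}\sqrt{2\Gamma}\,G_1$, with an independent Gamma variable $\Gamma$ of shape $d+1$. We have $\E\Gamma^{k/2}\ge d^{k/2}$ because $\E\log\Gamma\ge\log d$. Induction from $k$ to $k+2$ gives $\E|G_1|^k\ge2^{-k/2}\sqrt{k!}$. Now apply~\eqref{eq:iso} and Lemma~\ref{lem:I}(a).

For the first bound, we pass to Lewis' position~\cite{Le}. For $A\in\mathrm{SL}(d)$, the image of $\|Au\|\varphi(\dd u)$ under $u\mapsto Au/\|Au\|$ is the direction measure of a linear image of $\cZ_\varphi$. Choose $A$ minimizing $\int\|Au\|\varphi(\dd u)$. By the first order condition and scaling, we may assume that $\varphi$ is a probability measure with $\int uu^\top\varphi(\dd u)=\mathrm{Id}/d$.

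List the points $(u_n,\tau_n)$ of $\eta$ by increasing $\tau_n$, and let $P=\bigcap_n\{|\ip{u_n}x|\le\tau_n\}$. Let $V$ be a $d\times k$ matrix whose columns $v_1,\ldots,v_k$ have law $\varphi$ and are independent of each other and of $\eta$. The $(d-k)$-faces of $P$ correspond to the intersections of $k$ bounding hyperplanes that meet $P$. So Theorem~\ref{theo:lower} and the Mecke formula give, as in~\cite{S09},
\begin{equation}\label{eq:proj}
\E f_{d-k}(\cZ_\varphi)=\E f_{d-k}(P)=\frac1{k!}\,\E|V^\top P|.
\end{equation}

We enclose $V^\top P\subset\R^k$ in a zonoid by means of the randomized Kaczmarz iteration~\cite{SV}. Put $V_0:=V$, $V_n:=(\mathrm{Id}-u_nu_n^\top)V_{n-1}$ and $b_n:=V_{n-1}^\top u_n$. The mean squared Frobenius norm of $V_n$ is $k(1-1/d)^n$. Hence $V^\top x=\sum_n\ip{u_n}xb_n$ a.s., and $V^\top P\subset\sum_n\tau_n[-b_n,b_n]$. The volume formula for zonotopes and the Mecke formula yield
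\begin{equation}\label{eq:zono}
\E|V^\top P|\le2^k\int_{0<t_1<\cdots<t_k}t_1\cdots t_k\,\E|\Delta|\,\dd t,\qquad\Delta:=\det(b_{n_1},\ldots,b_{n_k}).
\end{equation}
Here $\Delta$ is computed after inserting points with independent $\varphi$-distributed directions at the times $t_1,\ldots,t_k$, and $n_1,\ldots,n_k$ are their indices.

Define multivectors $\Xi_n$ as follows, starting from $\Xi_0:=v_1\wedge\cdots\wedge v_k$. At an inserted point let $\Xi_n$ be the contraction $\iota_{u_n}\Xi_{n-1}$. At any other point let $\Xi_n$ be the orthogonal projection of $\Xi_{n-1}$ to $\bigwedge u_n^\perp$. We have $\iota_{u_n}\circ\bigwedge V_{n-1}=\bigwedge V_n\circ\iota_{b_n}$, so induction gives $\Xi_{n_k}=\pm\Delta$.

For a $j$-vector $\Xi$ and $u$ with law $\varphi$, we have $\E\|\iota_u\Xi\|^2=\frac jd\|\Xi\|^2$, and the projection of $\Xi$ has mean squared norm $(1-\frac jd)\|\Xi\|^2$. A time interval of length $s$ spent in degree $j$ therefore contributes the factor $\eee^{-js/d}$. Since $\E\|\Xi_0\|^2=k!\binom dkd^{-k}$, we arrive at
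\[
\E\Delta^2=\binom dk\Bigl(\frac{k!}{d^k}\Bigr)^2\eee^{-(t_1+\cdots+t_k)/d}.
\]
Insert $\E|\Delta|\le(\E\Delta^2)^{1/2}$ into~\eqref{eq:zono} and use $\int_0^\infty t\eee^{-t/(2d)}\dd t=4d^2$. Together with~\eqref{eq:proj}, this proves~\eqref{eq:two}.

\subsection{Proof of Theorem~\ref{theo:upper}: The other two factors}
Put $F_d:=\E f_0(\cZ_d)=\pi^{d-1}I_0$ and $\beta:=\E f_0(\cZ_\varphi)/F_d$. By the Blaschke--Santal\'o inequality, $\beta\le1$. Each vertex lies in $\binom d\ell$ faces of dimension $\ell$, so $\E f_\ell(\cZ_\varphi)\le\binom d\ell\pi^{d-1}I_0$. Since $I_0\le I_\ell$, this is at most $\pi^\ell\E f_\ell(\cZ_d)$.

For the last factor, take independent random elements $X$, $w$ and $(v_1,\ldots,v_d)$. Here $X$ has density proportional to $\eee^{-h}$, the vector $w=\sum a_iv_i$ is standard Gaussian, and $(v_1,\ldots,v_d)$ has law $|\det(v_1,\ldots,v_d)|\varphi^d(\dd v)/(d!|\Pi|)$. Let $N$ be the number of positive terms among $\epsilon_i:=\sgn(a_i\ip{v_i}X)$. By~\eqref{eq:mecke2} with $u_i=\sgn\ip{v_i}x\,v_i$,
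\begin{equation}\label{eq:N}
\E f_\ell(\cZ_\varphi)=\beta F_d\,\E\binom N\ell\le\beta F_d\binom d\ell\E(N/d)^\ell\le\beta F_d\binom d\ell\bigl(2^{-\ell}+\ell^2\Var(N/d)\bigr).
\end{equation}
In the last step we used Taylor's formula and $\E N=d/2$, which follows from the symmetry of $X$.

To bound the variance, put $\Sigma(u,v):=\E[\sgn\ip uX\sgn\ip vX]$. Then $|\E\epsilon_1\epsilon_2|\le\E|\Sigma(v_1,v_2)|$. Write $\mathsf V$ for mixed volumes and $\Pi_u$ for the projection of $\Pi$ to $u^\perp$. The law $\nu$ of $v_1$ and the law of $(v_1,v_2)$ have the densities
\[
\frac{\mathsf V([0,u],\Pi,\ldots,\Pi)}{|\Pi|}=\frac{|\Pi_u|}{d\,|\Pi|}\qquad\text{and}\qquad\frac{\mathsf V([0,u],[0,v],\Pi,\ldots,\Pi)}{|\Pi|}
\]
with respect to $\varphi$ and $\varphi^2$. Fenchel's inequality~\cite[Section~7.4]{S14} states that
\[
\mathsf V(K_1,K_2,\Pi,\ldots,\Pi)\,|\Pi|\le2\,\mathsf V(K_1,\Pi,\ldots,\Pi)\,\mathsf V(K_2,\Pi,\ldots,\Pi)
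\]
for compact convex sets $K_1,K_2$. Hence the law of $(v_1,v_2)$ is at most $2\nu\otimes\nu$. The kernel $\Sigma$ defines a positive operator of trace $1$ on $L^2(\nu)$, so
\begin{equation}\label{eq:op}
\E\Sigma(v_1,v_2)^2\le2\|\Sigma\|_{\mathrm{op}}.
\end{equation}

Let $\varrho_u:=\int_{u^\perp}\eee^{-h}/\int_{\R^d}\eee^{-h}$. We claim that for bounded functions $c$,
\begin{equation}\label{eq:BL}
\Var\int c(u)\sgn\ip uX\,\varphi(\dd u)\le4\int c(u)^2\varrho_u\,\varphi(\dd u).
\end{equation}
Indeed, replace $|s|$ by $b(s)=\sqrt{s^2+\eps^2}$ in the definition of $h$, and put $f(x):=\int c(u)b'(\ip ux)\varphi(\dd u)$. The Brascamp--Lieb variance inequality~\cite{BL} and the Cauchy--Schwarz inequality give
\[
\Var f(X)\le\E\ip{(D^2h(X))^{-1}\nabla f(X)}{\nabla f(X)}\le2\int c(u)^2\,\E b''(\ip uX)\,\varphi(\dd u).
\]
The density of $\ip uX$ is even and log-concave, hence at most $\varrho_u$, and $\int b''=2$. Letting $\eps\downarrow0$ proves~\eqref{eq:BL}.

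By the Blaschke--Santal\'o inequality in $u^\perp$, we have $|\Pi_u|\int_{u^\perp}\eee^{-h}\le2^{d-1}F_{d-1}\le2^{d-1}F_d$. In view of~\eqref{eq:f0}, this means that $\varrho_u\frac{\dd\nu}{\dd\varphi}(u)\le1/(2d\beta)$. Replacing $c$ by $c\frac{\dd\nu}{\dd\varphi}$ in~\eqref{eq:BL}, we get $\|\Sigma\|_{\mathrm{op}}\le2/(d\beta)$. By~\eqref{eq:op},
\[
\Var(N/d)\le\frac14\Bigl(\frac1d+\frac2{\sqrt{d\beta}}\Bigr)\le\frac1{\sqrt{d\beta}}.
\]
Thus~\eqref{eq:N} gives $\E f_\ell(\cZ_\varphi)\le F_d\binom d\ell(2^{-\ell}+\ell^2/\sqrt d)$. On the other hand, Laplace's method in~\eqref{eq:iso} shows that $\E f_\ell(\cZ_d)=F_d\binom d\ell2^{-\ell}(1+O(1/d))$ for fixed $\ell$. This completes the proof of Theorem~\ref{theo:upper}.\hfill$\Box$

\end{document}
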